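\documentclass[prb,twocolumn,10pt,aps]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ir}{\mathrm{i}}
\newcommand{\er}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\PT}{$\mathcal{PT}$}
\newcommand{\reff}{r_{\mathrm{eff}}}
\newcommand{\rc}{r_{\mathrm{c}}}
\newcommand{\teff}{\tau_{\mathrm{eff}}}
\newcommand{\GR}{G_{\mathrm{R}}}
\newcommand{\Or}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact ageing at a long-lived prethermal dark state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deep quench heats the soft modes of a quantum system, so that its critical dynamics becomes effectively classical. It has been proposed that a non-Hermitian coupling $\ir\lambda$ between two $O(N)$ fields leads instead to a prethermal dark state, with initial-slip exponent $\theta=-d/2$ at times $t\ll|\lambda|^{-1/2}$. Here, we study this quench at large $N$ without a short-time expansion or a scaling ansatz. We show that the proposed solution is not self-consistent, but that the model does possess a dark state. When one normal mode is heavy, the dynamics reduces to equations that we solve for all times. They have a critical point at which the effective temperature of the soft mode vanishes and $\theta=(1-|d-2|)/2$ for $d\leq3$. The scaling window grows without bound with the heavy mass, at any fixed $\lambda\neq0$. Scaling extends to $d\leq2$, where the deeply quenched closed system has no transition, and quenches below the dark critical point yield further exponents, with $\theta=-1$ in three dimensions.
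\end{abstract}
\maketitle

\section{Introduction}
Coupling a many-body system to its surroundings has become a way of preparing and controlling quantum states\,\cite{diehl,verstraete}. It is therefore natural to ask which kinds of collective behaviour such a coupling can produce. Drive and loss usually generate an effective temperature, which makes the critical fluctuations classical\,\cite{sieberer}. Different scaling laws can arise when the softest mode is shielded from the noise, that is, when it is dark\,\cite{marino,daraban}.

An effective temperature also appears in isolated systems after a sudden quench. Near a dynamical critical point their prethermal evolution displays ageing, characterised by an initial-slip exponent $\theta$\,\cite{janssen,chandran,chiocchetta15}. For a deep quench of the $O(N\to\infty)$ model in $2<d<4$ dimensions, Maraga \emph{et al.} found $\theta=1-d/4$ at the critical point and $\theta=(3-d)/2$ below it\,\cite{maraga}. No transition occurs for $d\leq2$. A second fixed point, with $\theta=(3-d)/4$, is reached from a gapless initial state\,\cite{chiocchetta17}. More recently, the large-$N$ dynamics of the closed model has been identified with a classical integrable system\,\cite{giachetti,choodnovsky}.

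Much less is known about ageing under non-Hermitian Hamiltonians\,\cite{bender,ashida}. Syed, Enss and Defenu\,\cite{syed} introduced a \PT-symmetric model of two $O(N)$ fields with an imaginary coupling $\ir\lambda$. They expanded a time-dependent Dyson map\,\cite{fring} at short times and combined it with a scaling ansatz. For a tuned interaction strength they obtained a prethermal dark state with $\theta=-d/2$ in the window $\Lambda^{-1}\ll t\ll|\lambda|^{-1/2}$, where $\Lambda$ is the momentum cutoff. To our knowledge, the dynamics beyond this window has remained unsolved.

In this work we consider the same Hamiltonian, quench and expectation values. We find that the solution of Ref.\,\cite{syed} violates the self-consistency equation whenever its window is open. The underlying idea, that non-Hermiticity and interactions can be balanced against each other, nevertheless proves correct. The quantity to be cancelled is the temperature of the soft mode. We establish this in the limit where the other normal mode is heavy, in which the dynamics can be solved for all times. The resulting dark state is not limited by the time $|\lambda|^{-1/2}$, and it differs from both critical points of the closed model.

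\section{Model and metric}
The Hamiltonian of Ref.\,\cite{syed} reads
\begin{align}
\mathcal H={}&\sum_{i=1,2}\int_x\Bigl[\frac12\boldsymbol\Pi_i^2+\frac12(\nabla\boldsymbol\phi_i)^2+\frac{r_i}{2}\boldsymbol\phi_i^2\nonumber\\
&+\frac{u_i}{4!N}(\boldsymbol\phi_i^2)^2\Bigr]+\ir\lambda\int_x\boldsymbol\phi_1\cdot\boldsymbol\phi_2\ ,
\end{align}
where $u_1>0$, $u_2\geq0$ and, without loss of generality, $\lambda>0$. The initial state $|\Psi_0\rangle$ is the ground state of two free, uncoupled fields with masses $\Omega_{01}$ and $\Omega_{02}$. For $N\to\infty$ the quartic terms are replaced by the self-consistent masses
\begin{align}\label{eq:sc}
r_{i,\mathrm{eff}}(t)=r_i+\frac{u_i}{6}\ev{\phi_i^2(t)}\ ,
\end{align}
where $\phi_i$ is a single field component. We use a smooth cutoff, $\int_k=\int\dd^dk\,(2\pi)^{-d}\er^{-k^2/\Lambda^2}$, and treat $d>0$ as a continuous parameter.

Expectation values are taken with the metric $\rho=\eta^\dag\eta$ of a Dyson map with $\eta(0)=1$. The map itself is not needed. If $\mathcal U(t)$ is the non-Hermitian evolution operator, then $\eta\,\mathcal U$ is unitary by construction. Hence $\mathcal U^\dag\rho\,\mathcal U=1$ and
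\begin{align}\label{eq:metric}
\langle\Psi(t)|\rho\,O|\Psi(t)\rangle=\langle\Psi_0|\mathcal U^{-1}O\,\mathcal U|\Psi_0\rangle\ .
\end{align}
The ordering $O\rho$ used in Ref.\,\cite{syed} gives the complex conjugate, which makes no difference since $\ev{\phi_i^2}$ is real. The operators $\mathcal U^{-1}\phi_i\,\mathcal U$ obey
\begin{subequations}\label{eq:heis}
\begin{align}
\ddot\phi_{1,\mathbf k}+[k^2+r_{1,\mathrm{eff}}(t)]\phi_{1,\mathbf k}+\ir\lambda\phi_{2,\mathbf k}&=0\ ,\\
\ddot\phi_{2,\mathbf k}+[k^2+r_{2,\mathrm{eff}}(t)]\phi_{2,\mathbf k}+\ir\lambda\phi_{1,\mathbf k}&=0\ .
\end{align}
\end{subequations}
Equations \eqref{eq:sc} and \eqref{eq:heis} hold for every choice of Dyson map, and we take them to define the dynamics at all times. We consider a deep quench, $\Omega_{0i}\to\infty$ at fixed $\Omega_{02}/\Omega_{01}$ and fixed
\begin{align}
G_i=u_i\Omega_{0i}/12\ .
\end{align}
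Only the initial momentum fluctuations, of variance $\Omega_{0i}/2$, then contribute.

These equations allow us to test the solution proposed in Ref.\,\cite{syed}. It was obtained by matching the terms of order $t^2$ and $t^0$ in the self-consistency equation. Inside the window, however, the term of order $t^{-2}$ is the largest of the three. Matching it as well gives $\lambda^2=32\Lambda^4/[d(d+2)]$, which closes the window. A direct estimate from Eq.\,\eqref{eq:heis} confirms that the proposed tuning does not produce $\theta=-d/2$ (see Appendix).

To locate the dark state, we pass to the normal modes of the bare mass matrix. In the \PT-symmetric region $r_2-r_1>2\lambda$ it has real eigenvalues $r<m^2$, and we can write
\begin{align}\label{eq:param}
r_1=r-q\Delta\ ,\quad r_2=r+\Delta\ ,\quad\lambda=\sqrt q\,\Delta\ ,
\end{align}
with $0<q<1$ and $\Delta=(m^2-r)/(1-q)$. The light and heavy modes $L$ and $H$ are given by
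\begin{align}\label{eq:modes}
\phi_1=L+H\ ,\qquad\ir\sqrt q\,\phi_2=qL+H\ .
\end{align}
Because the mixing is imaginary, the two quenches feed the light mode with opposite signs,
\begin{align}
\ev{\dot L_{\mathbf k}\dot L_{-\mathbf k}}_{t=0}=\frac{\Omega_{01}}{2}\frac{1-\zeta}{(1-q)^2}\ ,\qquad\zeta=\frac{q\,\Omega_{02}}{\Omega_{01}}\ .
\end{align}
The energy deposited in this mode therefore cancels near $\zeta=1$, however deep the quench. The dynamics in this region depends on $r$ and on the two combinations
\begin{align}\label{eq:taunu}
\tau=g_3\,\frac{m(1-\zeta)}{1-q}\ ,\qquad\nu=g_1g_3\ ,
\end{align}
where $g_n=(G_1+q^nG_2)/[m(1-q)^2]$.

We now let $m\to\infty$ at fixed $r$, $\tau$ and $\nu>0$, keeping $G_2/G_1$ bounded and $q$ bounded away from $1$. This limit can be taken at any fixed $\lambda$, in which case $q\simeq\lambda^2/m^4$ and $\Omega_{02}\gg\Omega_{01}$. It can also be taken at fixed $q$, where the two quenches have comparable depths. The heavy mode does not simply decouple. It makes the effective masses oscillate at its own frequency, and this resonance exerts a slow force on the light mode. The result is (see Appendix)
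\begin{subequations}\label{eq:red}
\begin{align}
\ddot s_k+[k^2+\reff(t)]s_k&=0\ ,\label{eq:reds}\\
\ddot v_k+[k^2+\reff(t)]v_k&=-2\nu\int_ps_p\ ,\label{eq:redv}\\
\reff(t)=r+\int_kC_k\ ,\quad C_k&=s_kv_k\ ,
\end{align}
\end{subequations}
with $s_k(0)=v_k(0)=0$, $\dot s_k(0)=1$ and $\dot v_k(0)=\tau$. For $\nu=0$ these would be the equations of the closed model. The correlations of the original field are
\begin{align}\label{eq:obs}
\frac{u_1}{6}\ev{\phi_{1,\mathbf k}\phi_{1,-\mathbf k}}=\frac{G_1}{m(1-q)}\Bigl[\frac{C_k}{g_3}+2s_k\sin mt\Bigr]\ ,
\end{align}
so that $C_k$ describes their slow part. The retarded Green's function of $\phi_1$ is $\GR/(1-q)$, where $\GR$ is that of Eq.\,\eqref{eq:reds}. Both statements hold with an error $\Or(1/m)$ on every bounded time interval on which Eq.\,\eqref{eq:red} has a solution, uniformly in $\lambda$.

\section{Dynamical scaling}
Equation \eqref{eq:reds} is a Schr\"odinger equation on the half-line $t>0$, with energy $E=k^2$, potential $-\reff(t)$ and a Dirichlet condition at $t=0$. The potential is unknown, but the self-consistency condition determines its spectral density $\varrho(E)$ in closed form. In terms of
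\begin{align}
I(z)=\int_k\frac{1}{k^2-z}
\end{align}
we obtain, in all cases considered below,
\begin{subequations}\label{eq:weyl}
\begin{align}
\varrho(E)&=\frac1\pi\re\sqrt{W(E+\ir0)}\ ,\\
W(z)&=z+r+\frac\tau2I(z)-\frac\nu2I(z)^2\ .
\end{align}
\end{subequations}
The derivation, given in the Appendix, also shows that the solution of Eq.\,\eqref{eq:red} exists for all times.

The last term of $W$ has no counterpart in the closed model. On the real axis $\im W=\teff\im I/2$, where
\begin{align}\label{eq:teff}
\teff(k)=\tau-2\nu\re I(k^2+\ir0)\ .
\end{align}
In the closed model $\tau$ is the product of the interaction strength and the effective temperature. Equation \eqref{eq:teff} thus describes a momentum-dependent temperature, which the heavy mode lowers at small $k$.

We define the critical mass $\rc$ as the smallest $r$ for which $W$ has a zero on the half-line $z\leq0$,
\begin{align}\label{eq:rc}
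\rc=\min_{z\leq0}\Bigl[-z-\frac\tau2I(z)+\frac\nu2I(z)^2\Bigr]\ .
\end{align}
For $d>2$ the integral $I_0=I(0)=2\Lambda^{d-2}/[(4\pi)^{d/2}(d-2)]$ is finite. The soft mode is dark if $\teff(0)=0$, that is, if
\begin{align}\label{eq:dark}
\frac{q\,\Omega_{02}}{\Omega_{01}}=1-\frac{u_1\Omega_{01}+q\,u_2\Omega_{02}}{6(1-q)m^2}\,I_0\ .
\end{align}
Then $\rc=-\nu I_0^2/2$. Equation \eqref{eq:dark} is the required balance between non-Hermiticity and interactions. For $d\leq2$ the integral $I_0$ diverges, which sends the critical mass of the closed model to $-\infty$. The $I^2$ term keeps $\rc$ finite, and in this case no condition on $\tau$ is needed.

Long times are governed by the threshold of the spectrum. If $\varrho\simeq wE^\alpha$ for $E\to0$, we show in the Appendix that
\begin{align}
s_k(t)&\simeq\sqrt{\frac{t}{2w}}\,k^{-\alpha}J_\alpha(kt)\ ,\label{eq:bessel}\\
\GR(0,t,t')&\simeq-\frac{t}{2\alpha}\Bigl(\frac{t'}{t}\Bigr)^{1/2-\alpha}\Bigl[1-\Bigl(\frac{t'}{t}\Bigr)^{2\alpha}\Bigr]\label{eq:gr}
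\end{align}
for $t>t'$. The symbol $\simeq$ has the following meaning. Times are measured in units of $T$, momenta in units of $1/T$, and the overall power of $T$ is divided out. The left-hand side then converges in the mean, on compact intervals of positive times, as $T\to\infty$. Equation \eqref{eq:gr} is even in $\alpha$ and behaves as $-t(t'/t)^\theta$ for $t'\ll t$, with $\theta=1/2-|\alpha|$.

At the dark critical point the $I^2$ term controls the threshold for $d<3$. The spectral density becomes proportional to the free density of states, so that $\alpha=(d-2)/2$. For $d\geq3$ one has $\alpha=1/2$. This gives our main result,
\begin{align}\label{eq:theta}
\theta=\frac{1-|d-2|}{2}\quad\text{for}\quad0<d\leq3\ ,
\end{align}
and $\theta=0$ above the upper critical dimension $d=3$. In $d=2$, Eq.\,\eqref{eq:gr} becomes $\GR\simeq-\sqrt{tt'}\ln(t/t')$.

The nature of the state is most visible in its correlations. For $0<d\leq3$, $d\neq2$ and $k>0$ they take the form
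\begin{align}\label{eq:corr}
C_k(t)\simeq\frac{\pi\mathcal A}{\sin\pi\alpha}\,t\,J_\alpha(kt)J_{-\alpha}(kt)\ ,
\end{align}
with $\mathcal A=\sqrt{2\nu}$ for $d<3$ and $\mathcal A=\nu\sqrt{2/(\nu+32\pi^2)}$ for $d=3$. For $d>2$ this also holds at $k=0$, where $C_0\simeq\mathcal At/\alpha$. In the closed model the correlations are dominated by the square of the faster growing Bessel solution\,\cite{maraga}. Here that term is absent and only the interference term remains. For $kt\gg1$ its non-oscillating part is $\mathcal A\cot(\pi\alpha)/k$, which has the momentum dependence of a ground state although the quench is deep. No Hermitian evolution can produce Eq.\,\eqref{eq:corr}, since its right-hand side changes sign. This is possible here because $\phi_1$ is not self-adjoint with respect to the metric. For $d<2$ the correlations are negative already at small $kt$.

\begin{table}
\caption{Slip exponents at large $N$. The first three rows are earlier results for the closed model. The remaining rows are derived here. In $d=2$ the power law carries a logarithm.}
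\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Quench & Dimension & $\theta$\\
\hline
Closed, $r=\rc$ \cite{maraga} & $2<d<4$ & $1-d/4$\\
Closed, gapless start \cite{chiocchetta17} & $1<d<3$ & $(3-d)/4$\\
Closed, $r<\rc$ \cite{maraga} & $2<d<4$ & $(3-d)/2$\\
\hline
Dark, $r=\rc$ & $0<d\leq2$ & $(d-1)/2$\\
 & $2<d\leq3$ & $(3-d)/2$\\
 & $d>3$ & $0$\\
Dark, $r<\rc$ & $2<d<3$ & $5/2-d$\\
 & $d=3$ & $-1$
\end{tabular}
\end{ruledtabular}
\end{table}

The dark state also modifies quenches below the critical point, where the mass need not be tuned. For $2<d\leq3$, $\teff(0)\geq0$ and $r<\rc$, Eq.\,\eqref{eq:weyl} gives $\varrho\propto k^{d-2}\teff(k)$ at small $k$. Under the condition \eqref{eq:dark}, $\teff$ vanishes as $k^{d-2}$ for $d<3$ and as $k^2$ for $d=3$. Therefore
\begin{align}\label{eq:below}
\theta=\begin{cases}5/2-d&\text{for }2<d<3\ ,\\-1&\text{for }d=3\ .\end{cases}
\end{align}
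If instead $\teff(0)>0$, the same formula returns $\alpha=(d-2)/4$ at $\rc$ and $\alpha=(d-2)/2$ below it. These are the values of Ref.\,\cite{maraga}, which provides a check. The exponents are collected in Table~\ref{tab}. For $2<d\leq3$ the dark critical exponent coincides with the coarsening exponent of the closed model. The two states are distinguished by $C_0$, which grows as $t$ in the former and as $t^{d-1}$ in the latter.

\section{Conclusion}
We have solved the deep quench of the non-Hermitian $O(N\to\infty)$ model in the limit of a heavy second mode. The imaginary coupling allows the energy injected into the soft mode to cancel. This leads to a dark critical point with the exponent \eqref{eq:theta} and the correlations \eqref{eq:corr}, in place of the value $\theta=-d/2$ proposed in Ref.\,\cite{syed}. The reduced equations hold for all times, and they approximate the full dynamics on any given interval once $m$ is large enough. For every $\lambda\neq0$ the scaling window can therefore be made to exceed $|\lambda|^{-1/2}$ by an arbitrary factor.

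We have not determined how fast this window grows with $m$, or whether it is already infinite at finite $m$. The following observation suggests that the exponent does not depend on our limit, but it is not a proof. If Eq.\,\eqref{eq:corr} is used as an ansatz with unknown $\alpha$, in the manner of Ref.\,\cite{maraga}, the effective mass acquires a term $t^{1-d}$. Its coefficient is proportional to $[\Gamma(1-d/2+\alpha)\Gamma(1-d/2-\alpha)]^{-1}$ and vanishes at $\alpha=(d-2)/2$, without any reference to $m$. The same Bessel index was found by Bray and Moore for the ordinary surface transition in $d+1$ dimensions\,\cite{bray}.

As in Ref.\,\cite{syed}, all results concern expectation values taken with the metric. Post-selected averages in a monitored system obey different equations. Their scaling, the effect of finite $N$, and quenches to the exceptional point $q\to1$ remain open.

\appendix*
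\section{Derivation of the scaling forms}

\subsection{Short-time window}
The solution of Ref.\,\cite{syed} has $\alpha=(d+1)/2$ and $a=-d(d+2)/4$. Its self-consistency equation, written there with a sharp cutoff, is
\begin{align}\label{eq:old}
\frac a{t^2}+\lambda^2t^2=r_1+\mathcal K\,x^2\int_0^x\frac{\dd y}{y^2}J_\alpha(y)^2\ ,
\end{align}
where $x=\Lambda t$, $\mathcal K\propto u_1|A|^2\Lambda^d$, and $A$ is the amplitude of the mode functions. The integral up to infinity equals $4/[\pi(4\alpha^2-1)]$\,\cite{watson}. The non-oscillating part of $\pi yJ_\alpha^2$ is $1+(4\alpha^2-1)/(8y^2)+\dots$. The smooth part of the last term is therefore
\begin{align}
\mathcal K\Bigl[\frac{4x^2}{\pi d(d+2)}-\frac1{2\pi}+\frac{a}{8\pi x^2}+\dots\Bigr]\ .
\end{align}
The $t^2$ terms match if $\mathcal K=\pi d(d+2)\lambda^2/(4\Lambda^2)$, and the constants match if $r_1=\mathcal K/2\pi$. The $t^{-2}$ terms require $\mathcal K=8\pi\Lambda^2$. Together these give $\lambda^2=32\Lambda^4/[d(d+2)]$.

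Since the $t^{-2}$ coefficient depends on the cutoff, we add a direct estimate. Matching the mode functions at $t\sim\Lambda^{-1}$ gives $|A|^2\sim\Omega_{01}/\Lambda^2$. The proposed tuning then means $G_1\Lambda^d=\Or(\lambda^2)$ and $r_1=\Or(\lambda^2/\Lambda^2)$. It places no condition on the second field, so we may take $u_2=0$, $r_2\geq0$ and $\Omega_{02}\leq\Omega_{01}$.

Treat $r_{1,\mathrm{eff}}$ and $\lambda$ in Eq.\,\eqref{eq:heis} as perturbations. The unperturbed response functions are bounded by $t-t'$. As long as the full ones are bounded by $2(t-t')$, Eq.\,\eqref{eq:sc} gives $|r_{1,\mathrm{eff}}|=\Or(\lambda^2t^2)$ on $[0,t]$ for $\Lambda t\geq1$. For $\lambda t^2\ll1$ the Born series then converges and reproduces this bound with room to spare. Only even powers of $\lambda$ enter the response of $\phi_1$, which at $k=0$ equals $-(t-t')[1+\Or(\lambda^2t^4)]$. Hence $\theta=0$ throughout the window.

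\subsection{Elimination of the heavy mode}
Let $\delta_i=r_{i,\mathrm{eff}}-r_i$. Inserting Eqs.\,\eqref{eq:param} and \eqref{eq:modes} into Eq.\,\eqref{eq:heis} yields
\begin{subequations}
\begin{align}
\ddot L+(k^2+r+V_L)L&=-VH\ ,\\
\ddot H+(k^2+m^2+V_H)H&=qVL\ ,
\end{align}
\end{subequations}
where
\begin{align}
(V_L,V_H,V)=\frac{(\delta_1-q\delta_2,\ \delta_2-q\delta_1,\ \delta_1-\delta_2)}{1-q}\ .
\end{align}
We write the solutions that vanish at $t=0$ and have initial velocities $(1,0)$ and $(0,1)$ as $(s,j/m)$ and $(y/m,h/m)$. Suppressing the index $k$, we have
\begin{subequations}\label{eq:four}
\begin{align}
\ddot s+(k^2+r+V_L)s&=-Vj/m\ ,\\
\ddot y+(k^2+r+V_L)y&=-Vh\ ,\\
\ddot\jmath+(k^2+m^2+V_H)j&=mqVs\ ,\\
\ddot h+(k^2+m^2+V_H)h&=qVy\ ,
\end{align}
\end{subequations}
with $\dot s(0)=1$, $\dot h(0)=m$ and all other initial values zero. In units of $\Omega_{01}/2$, the initial velocities of $L$ and $H$ have the covariances
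\begin{align}
(P_{LL},P_{LH},P_{HH})=\frac{(1-\zeta,\ \zeta-q,\ q^2-\zeta)}{(1-q)^2}\ .
\end{align}
With $Q(f,g)=P_{LL}f^2+2P_{LH}fg/m+P_{HH}g^2/m^2$, the exact self-consistency equations are
\begin{subequations}\label{eq:delta}
\begin{align}
\delta_1&=G_1\int_kQ(s+j/m,\ y+h)\ ,\\
\delta_2&=-\frac{G_2}{\zeta}\int_kQ(qs+j/m,\ qy+h)\ .
\end{align}
\end{subequations}
In our limit both $G_i/m$ and $\epsilon=m(1-\zeta)/(1-q)$ are bounded.

Fix a time $T$ and suppose for the moment that $|\delta_i|\leq\delta_*$. We write Eq.\,\eqref{eq:four} as a system of Volterra equations. The kernel for $s$ and $y$ is $\sin[k(t-t')]/k$, which is bounded by $T$ and has a time derivative bounded by one. The kernel for $j$ and $h$ is $\sin[\omega(t-t')]/\omega$ with $\omega^2=k^2+m^2$, which is bounded by $1/m$. By Gronwall's inequality, $s,y,j,h,\dot s$ and $\dot y$ are bounded uniformly in $k$, $m$ and $q$. The last equation then gives
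\begin{align}
h=\frac m\omega\sin\omega t+\Or\Bigl(\frac1m\Bigr)=\sin mt+\Or\Bigl(\frac{1+k^2}m\Bigr)\ ,
\end{align}
where we use units $\Lambda=1$ in error terms.

We introduce $\sigma=\int_ks$ and $U=\int_k(\epsilon s^2+2sy)$, both of which have bounded time derivatives. Up to $\Or(1/m)$, Eq.\,\eqref{eq:delta} becomes
\begin{subequations}\label{eq:delta2}
\begin{align}
\delta_1&=\frac{G_1}{m(1-q)}(U+2\sigma\sin mt)\ ,\\
\delta_2&=-\frac{G_2}{m(1-q)}(q^2U+2q\sigma\sin mt)\ .
\end{align}
\end{subequations}
To the same accuracy, $V_L=g_3U+2g_2\sigma\sin mt$ and $V=g_2U+2g_1\sigma\sin mt$. Up to $\Or[(1+k^2)/m]$ we arrive at
\begin{subequations}\label{eq:avg}
\begin{align}
\ddot s+(k^2+r+g_3U)s={}&-2g_2\sigma s\sin mt\ ,\\
\ddot y+(k^2+r+g_3U)y={}&-g_1\sigma+g_1\sigma\cos2mt\nonumber\\
&-g_2(U+2\sigma y)\sin mt\ .
\end{align}
\end{subequations}
Each oscillating term has an amplitude with a bounded time derivative. One integration by parts shows that it contributes $\Or(1/m)$ to the Volterra equations. Without these terms, Eq.\,\eqref{eq:avg} is Eq.\,\eqref{eq:red} for $s$ and $v=g_3(\epsilon s+2y)$.

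On uniformly bounded functions the reduced Volterra system is Lipschitz in the norm $\sup_k|\cdot|/(1+k^2)$. A second use of Gronwall's inequality shows that $s$ and $y$ differ from the reduced solution by $\Or(1/m)$ in this norm. Finally, we choose $\delta_*$ to exceed by one an $m$-independent bound on the right-hand sides of Eq.\,\eqref{eq:delta2}, evaluated on the reduced solution. For large $m$ the value $\delta_*$ is never reached on $[0,T]$, which justifies our assumption by continuity.

The integrand of $\delta_1$ gives Eq.\,\eqref{eq:obs}. A unit kick of $\dot\phi_1$ at time $t'$ corresponds to $(\dot L,\dot H)=(1,-q)/(1-q)$. The same estimates, started at $t'$, show that the Green's function of $\phi_1$ is $\GR/(1-q)+\Or(1/m)$.

\subsection{Spectral density}

\subsubsection{Generating function}
Equation \eqref{eq:red} has a unique local solution by Picard iteration. It is linear once $\reff$ is given, so the solution continues as long as $\reff$ stays bounded. Define
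\begin{align}
\mathcal L_z=\partial_t^3+4(z+\reff)\partial_t+2\dot r_{\mathrm{eff}}\ .
\end{align}
If $\ddot f_i+(z+\reff)f_i=F_i$ for $i=1,2$, differentiation gives
\begin{align}\label{eq:product}
\mathcal L_z(f_1f_2)=3\dot f_1F_2+f_1\dot F_2+3\dot f_2F_1+f_2\dot F_1\ .
\end{align}
In particular, $\mathcal L_{k^2}C_k=-2\nu(3\dot s_k\sigma+s_k\dot\sigma)$. The function $S=\int_ks_k/(k^2-z)$ obeys $\ddot S+(z+\reff)S=-\sigma$. Using $\mathcal L_z=\mathcal L_{k^2}-4(k^2-z)\partial_t$, we find
\begin{subequations}
\begin{align}
\mathcal L_z\int_k\frac{C_k}{k^2-z}&=-2\nu(3\dot S\sigma+S\dot\sigma)-4\dot r_{\mathrm{eff}}\ ,\\
\mathcal L_zS^2&=-2(3\dot S\sigma+S\dot\sigma)\ .
\end{align}
\end{subequations}
Since $\mathcal L_z1=2\dot r_{\mathrm{eff}}$, the combination
\begin{align}\label{eq:R}
R(z,t)=1+\frac12\int_k\frac{C_k}{k^2-z}-\frac\nu2S^2
\end{align}
satisfies $\mathcal L_zR=0$. For $\nu=0$ this is the known generating function of the closed model\,\cite{choodnovsky,giachetti}. The additional term absorbs the force exerted by the heavy mode.

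Let $c(z,t)$ and $s(z,t)$ solve $\ddot f+(z+\reff)f=0$ with $(f,\dot f)=(1,0)$ and $(0,1)$ at $t=0$. Their squares are annihilated by $\mathcal L_z$. At $t=0$ we have $(R,\dot R,\ddot R)=(1,0,\tau I-\nu I^2)$ and $\reff=r$. Comparing initial values gives
\begin{align}\label{eq:identity}
R(z,t)=c(z,t)^2+W(z)\,s(z,t)^2\ .
\end{align}

\subsubsection{Positivity}
We next show that $-W$ has an analytic square root $M$ with $\im M>0$ for $\im z>0$ and for $z=E+\ir0$, $E>0$. This has to be checked because the $I^2$ term has no definite sign. We use an elementary fact. If $X$ and $Y$ lie in the upper half-plane and their arguments differ by less than $\pi/2$, then
\begin{align}\label{eq:root}
M=X\sqrt{1+Y^2/X^2}
\end{align}
is well defined with the principal root. Its argument lies between those of $X$ and $Y$, so that $\im M>0$.

\emph{(i) Dark critical point, $d>2$.} Let $B=I-I_0=z\int_k[k^2(k^2-z)]^{-1}$. For $\teff(0)\geq0$ the minimum in Eq.\,\eqref{eq:rc} lies at $z=0$, because $B<0$ for $z<0$. Hence
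\begin{align}\label{eq:WB}
W=z+r-\rc+\tfrac12\teff(0)B-\tfrac12\nu B^2\ .
\end{align}
At the dark critical point $-W=X^2+Y^2$, with $X=\ir\sqrt z$ and $Y=\sqrt{\nu/2}\,B$. We have $\arg z<\arg B<\pi$, and $\arg X$ is the midpoint of this interval. Equation \eqref{eq:root} therefore applies.

\emph{(ii) Critical point, $d\leq2$.} Now $I\to+\infty$ as $z\to0^-$, so the minimum in Eq.\,\eqref{eq:rc} is attained at some $z_0<0$. Stationarity gives $b\equiv\nu I(z_0)-\tau/2=1/I'(z_0)>0$. Define
\begin{align}
D_n(z)=\int_k\frac{\mu_k^n}{k^2-z}\ ,\qquad\mu_k=\frac1{k^2-z_0}\ .
\end{align}
Then $I-I(z_0)=(z-z_0)D_1$ and $D_1-I'(z_0)=(z-z_0)D_2$. At $r=\rc$ this gives
\begin{align}
-W=(z-z_0)^2\bigl(bD_2+\tfrac12\nu D_1^2\bigr)\ .
\end{align}
We take $X=(z-z_0)\sqrt{bD_2}$ and $Y=\sqrt{\nu/2}\,(z-z_0)D_1$. The two identities above show that $(z-z_0)D_n$ lies in the upper half-plane for $n=1,2$, and hence so do $X$ and $Y$. Furthermore,
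\begin{align}
\im(D_2\bar D_1)=\frac{\im z}{2}\int_{k,p}\frac{\mu_k\mu_p(\mu_k-\mu_p)(p^2-k^2)}{|k^2-z|^2|p^2-z|^2}
\end{align}
is non-negative. Thus $0<\arg D_1\leq\arg D_2<\pi$, which implies $|\arg D_1-\frac12\arg D_2|<\pi/2$. Equation \eqref{eq:root} applies again.

\emph{(iii) $2<d\leq3$, $\teff(0)\geq0$, $r\leq\rc$.} The free density of states is
\begin{align}
\varrho_0(E)=\frac1\pi\im I(E+\ir0)=\frac{a_d}2E^{d/2-1}\er^{-E/\Lambda^2}\ ,
\end{align}
with $a_d=2/[(4\pi)^{d/2}\Gamma(d/2)]$. For $d\leq3$ the function $n(E)=\varrho_0(E)/\sqrt E$ is strictly decreasing. The principal value of $\int_0^\infty\dd E'/[\sqrt{E'}(E'-E)]$ vanishes, so that
\begin{align}\label{eq:reB}
\re B(E+\ir0)=E\int_0^\infty\frac{\dd E'}{\sqrt{E'}}\frac{n(E')-n(E)}{E'-E}<0
\end{align}
for $E>0$. Since $B$ is bounded, and negative for $E<0$, the maximum principle gives $\re B<0$ in the upper half-plane. Together with $\im B>0$, Eq.\,\eqref{eq:WB} implies $\im W>0$, and we take $M=\ir\sqrt W$.

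In all three cases $M$ is real on the negative axis. It is continuous up to the real axis except possibly at $z=0$, where $zM\to0$. Its spectral measure is therefore absolutely continuous, with the density \eqref{eq:weyl}, which is continuous and positive for $E>0$. From $I=\Or(1/z)$ we also get $M=\ir\sqrt z+o(1)$ and $\varrho=\sqrt{E+r}/\pi+\Or(E^{-3/2})$ at infinity.

\subsubsection{Identification of the potential}
The Weyl function of a half-line Schr\"odinger operator is the coefficient $M$ for which $c+Ms$ is square integrable. We need two standard results.

The first is a special case of the Gelfand--Levitan theorem\,\cite{levitan}. A density that is positive on $E>0$, vanishes on $E<0$, and differs by an integrable function from that of a constant potential, is the Dirichlet spectral density of a continuous potential on $[0,\infty)$. Our $\varrho$ thus defines a continuous potential $\mathcal V$. Its Weyl function is $M$, because the spectral measure and the behaviour $\ir\sqrt z+o(1)$ determine this function.

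The second is the local Borg--Marchenko theorem\,\cite{gesztesy}. Let $\kappa=\sqrt{-z}$. If two Weyl functions differ by $\Or(\er^{-2t_0\re\kappa})$ along a ray with $\pi/2<\arg z<\pi$, then the potentials agree on $[0,t_0]$.

Suppose that Eq.\,\eqref{eq:red} has a solution on $[0,t_1]$. Extend $-\reff$ by zero beyond $t_1$, and call the resulting Weyl function $M_1$. Equation \eqref{eq:identity} at $t=t_1$ reads
\begin{align}
(M_1^2-M^2)s^2=R-(c+M_1s)(c-M_1s)\ .
\end{align}
Along the ray $R\to1$ by Eq.\,\eqref{eq:R}, and $c\pm M_1s=\Or(\er^{\mp t_1\re\kappa})$. The right-hand side is therefore bounded. Since $s\sim\er^{\kappa t_1}/2\kappa$ and $M_1+M\sim-2\kappa$, we obtain $M_1-M=\Or(|\kappa|\er^{-2t_1\re\kappa})$. It follows that $\reff=-\mathcal V$ on $[0,t_1]$. As $\mathcal V$ is continuous, $\reff$ cannot diverge at a finite time. The solution thus exists for all times and has the spectral density \eqref{eq:weyl}.

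\subsubsection{Threshold behaviour}
Let $\alpha_0=d/2-1$. For $E\to0^+$ one has
\begin{align}\label{eq:thr}
\left.\begin{array}{ll}I&(0<d<2)\\B&(2<d<4)\end{array}\right\}=\pi\varrho_0\,[\ir-\cot\pi\alpha_0+o(1)]\ .
\end{align}
Consider first the dark critical point. For $d\leq2$, $|I|$ diverges and $M=\sqrt{\nu/2}\,(I-\tau/2\nu)+\Or(1/I)$. For $2<d<3$, $X/Y\to0$ in Eq.\,\eqref{eq:root}. In both cases $\varrho\simeq\sqrt{\nu/2}\,\varrho_0$, so that $\alpha=\alpha_0$ and $w=a_d\sqrt{\nu/8}$. For $d=3$, $B\simeq\ir\sqrt E/4\pi$, which gives $\alpha=1/2$ and $\pi^2w^2=1+\nu/(32\pi^2)$. For $d>3$, $B^2=o(E)$, which gives $\alpha=1/2$ and $w=1/\pi$.

For $r<\rc$ in case (iii),
\begin{align}
\varrho\simeq\frac{\im W}{2\pi\sqrt{\rc-r}}=\frac{\varrho_0\,[\teff(0)-2\nu\re B]}{4\sqrt{\rc-r}}\ .
\end{align}
If $\teff(0)=0$, Eq.\,\eqref{eq:thr} gives $\alpha=d-2$ for $d<3$. In $d=3$ the cotangent vanishes. Equation \eqref{eq:reB} then shows that $\re B/E$ has a finite negative limit, so that $\alpha=3/2$. If $\teff(0)>0$, we have $\alpha=\alpha_0$ for $r<\rc$, while at $r=\rc$ the relation $W\simeq\teff(0)B/2$ gives $\alpha=\alpha_0/2$.

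\subsection{Long-time limit}

\subsubsection{Mode functions and response}
Let $\varrho$ be continuous and positive for $E>0$ and zero for $E<0$. Assume $\varrho\simeq wE^\alpha$ at threshold, with $\alpha>-1$, and $\varrho\simeq\sqrt E/\pi$ at infinity. We derive Eqs.\,\eqref{eq:bessel} and \eqref{eq:gr} from these properties alone. The first step is a version of hard-edge universality for reproducing kernels\,\cite{lubinsky,eichinger}. A hat denotes a quantity built from the right-hand side of Eq.\,\eqref{eq:bessel}.

The map $\varphi\mapsto f(k)=\int_0^t\dd t'\,\varphi(t')s_k(t')$ preserves the norm, $\int|\varphi|^2\dd t'=\int|f|^2\varrho\,\dd E$. The functions $s_k$ and $\sin(kt)/k$ are related by an invertible Volterra operator\,\cite{levitan}. By the Paley--Wiener theorem, the range therefore consists of the even entire functions of exponential type at most $t$ with $kf\in L^2$. Define
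\begin{align}
K(t)=\int_0^t\dd t'\,s_0^2\ ,\quad f_t(x)=\frac1{K(t)}\int_0^t\dd t'\,s_0s_{x/t}\ .
\end{align}
The Cauchy--Schwarz inequality gives, after rescaling,
\begin{align}\label{eq:min}
\frac{t^{2\alpha+2}}{K(t)}=\min_{f(0)=1}2\int_0^\infty\dd x\,x^{2\alpha+1}w_t(x)|f(x)|^2\ ,
\end{align}
where $f$ has type at most one and the minimum is attained at $f_t$. Here $w_t(x)$ is $\varrho(E)/E^\alpha$ at $E=x^2/t^2$. It tends to $w$ pointwise. For $t\geq1$, both $w_t$ and $1/w_t$ are bounded by a fixed polynomial in $x$.

For the constant weight $w$ we use the Paley--Wiener theorem for the Hankel transform\,\cite{debranges}. It states that the even entire functions of type at most one that are square integrable against $x^{2\alpha+1}$ are exactly the transforms $\int_0^1\dd y\,\varphi(y)\sqrt y\,x^{-\alpha}J_\alpha(xy)$ with $\varphi\in L^2$, and that the norms agree. The limiting problem thus has the minimum $1/\hat K(1)$ and the unique minimiser $\hat f$.

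Smooth $\varphi$ supported in $(0,1)$ give rapidly decreasing trial functions that approximate $\hat f$. By dominated convergence, the upper limit of Eq.\,\eqref{eq:min} is at most $1/\hat K(1)$. For suitable fixed integers $l$ and $l'$, the functions $x^l(\sin x/x)^{l'}f_t$ are then bounded in $L^2$ and have bounded type. Hence the $f_t$ are locally bounded in the complex plane. By Fatou's lemma every limit point is a minimiser of the limiting problem. We conclude that
\begin{align}\label{eq:kernel}
K(t)/\hat K(t)\to1\ ,\qquad f_t\to\hat f
\end{align}
locally uniformly in the complex plane.

It remains to remove the time integral. Since there is no spectrum below zero, $s_0(t)>0$ for $t>0$. The Wronskian of $s_0$ and $s_k$ gives
\begin{align}\label{eq:wronsk}
s_0^2\,\partial_t(s_k/s_0)=-k^2K(t)f_t(kt)\ .
\end{align}
Expanding to order $k^2$, we find
\begin{align}\label{eq:second}
-\frac12f_T''(0)=\frac1{T^2}\int_0^T\dd t\,\frac{K(t)}{s_0(t)^2}\Bigl[1-\frac{K(t)}{K(T)}\Bigr]\ ,
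\end{align}
and the same identity holds with hats.

Set $\xi(y)=s_0(Ty)/\hat s_0(Ty)$ and $\chi(y)=y(1-y^{2\alpha+2})$, and let $\mathcal J\subset(0,1)$ be a compact interval. The first limit in Eq.\,\eqref{eq:kernel} implies $\int_{\mathcal J}\chi\xi^2\to\int_{\mathcal J}\chi$. The integrand of Eq.\,\eqref{eq:second} is positive, so the two limits together imply $\limsup\int_{\mathcal J}\chi\xi^{-2}\leq\int_0^1\chi$. Therefore
\begin{align}
\limsup_{T\to\infty}\int_{\mathcal J}\chi\,(\xi-\xi^{-1})^2\leq\int_{[0,1]\setminus\mathcal J}\chi\ .
\end{align}
The right-hand side becomes arbitrarily small as $\mathcal J$ grows. Thus $\xi$ and $1/\xi$ tend to one in mean square on compact subsets of $(0,1)$, and on those of $(0,\infty)$ after rescaling $T$. Inserting this into
\begin{align}
\GR(0,t,t')=-s_0(t)s_0(t')\int_{t'}^t\frac{\dd t''}{s_0(t'')^2}
\end{align}
proves Eq.\,\eqref{eq:gr}.

By Eq.\,\eqref{eq:wronsk}, the derivative of $s_k/s_0$ with respect to $y$ converges in the mean. The constant of integration is fixed by the integral of $s_0s_k$ over an interval, which converges by Eq.\,\eqref{eq:kernel}. So $s_k/s_0\to\hat s_k/\hat s_0$ locally uniformly in $y$ and in complex $kT$. This proves Eq.\,\eqref{eq:bessel}, and with it Eqs.\,\eqref{eq:theta} and \eqref{eq:below}.

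\subsubsection{Correlation function}
Equation \eqref{eq:redv} is solved by
\begin{align}\label{eq:v}
v_k&=\tau s_k+2\nu\int_p\frac{s_p-s_k}{p^2-k^2}\nonumber\\
&=\teff(k)s_k+2\nu\,\mathrm P\!\int_p\frac{s_p}{p^2-k^2}\ ,
\end{align}
as one checks by substitution. At the dark critical point with $d\leq3$ we have $\alpha=\alpha_0$, and $\varrho_0/\varrho$ is bounded. We split the integral at $p=x_0/T$, with $x_0>2kT$. By Parseval's identity, the squared $L^2(\dd t)$ norm of the outer part is
\begin{align}
\int_{x_0^2/T^2}^\infty\frac{\varrho_0^2\,\dd E}{\varrho\,(E-k^2)^2}=\Or\bigl[(T/x_0)^{2-2\alpha}\bigr]\ .
\end{align}
Relative to the scale $T^{2-2\alpha}$ this vanishes for $x_0\to\infty$, uniformly in $T$. In the inner part we may insert Eq.\,\eqref{eq:bessel}. The principal value causes no difficulty, because the convergence holds for complex momenta. We then use\,\cite{watson}
\begin{align}
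\mathrm P\!\int_0^\infty\dd p\,\frac{p^{1+\alpha}J_\alpha(pt)}{p^2-k^2}=-\frac\pi2k^\alpha Y_\alpha(kt)\ .
\end{align}
For $d\neq2$, Eq.\,\eqref{eq:thr} gives $\teff(k)=\pi\nu a_dk^{2\alpha}[\cot\pi\alpha+o(1)]$. Multiplying Eq.\,\eqref{eq:v} by $s_k$, we obtain
\begin{align}
C_k\simeq\frac{\pi\nu a_d}{2w}\,t\,J_\alpha(kt)\bigl[\cot(\pi\alpha)J_\alpha(kt)-Y_\alpha(kt)\bigr]\ .
\end{align}
The bracket equals $J_{-\alpha}(kt)/\sin\pi\alpha$, which is Eq.\,\eqref{eq:corr} with $\mathcal A=\nu a_d/2w$. For $d>2$ the same argument applies at $k=0$, where the first term of the second line of Eq.\,\eqref{eq:v} vanishes.

\end{document}
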